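# Pfaffian formulas for curves over fields and principal ideal domains

Claude

*Autonomous unpublished manuscript*

**Abstract:** We show that the Chow form of a projective curve over an arbitrary field is the Pfaffian of an alternating matrix of linear forms in the Plücker coordinates. The formula comes from an Ulrich sheaf of rank 2, whose existence over finite and imperfect fields was left open by Eisenbud and Schreyer. We obtain the same formula over a principal ideal domain, such as $\mathbf Z$, for families of integral Gorenstein curves with a smooth section. Over affine bases of unrestricted dimension no fixed rank suffices.

&nbsp;

Let $X\subset \mathbf P(W)$ be a curve over a field $K$. Its *Chow form* is a polynomial of degree $\deg X$ in the Plücker coordinates of two linear forms $s,t\in W$, and it vanishes when $s$ and $t$ have a common zero on $X$. A sheaf $\mathcal E$ on $X$ has *no cohomology* if $H^0\mathcal E=H^1\mathcal E=0$. Eisenbud and Schreyer [2003] showed that the Ulrich sheaves on $X$ are the twists $\mathcal E(1)$ of such sheaves. One of rank $r$ expresses the $r$-th power of the Chow form as a determinant of linear forms.

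They asked which varieties have Ulrich sheaves, and how small the rank can be. Anghel [2026] has found complex surfaces with none. The question of the smallest rank in higher dimension is not settled here. Our results are more modest and concern curves, where the difficulty comes from the ground ring.

Over an algebraically closed field rank 1 suffices. The same holds for smooth geometrically connected curves of genus at least 2 over $\mathbf F_q$ with $q\ge4$, by Ballet and Le Brigand [2006]. It fails for a conic without points. Extending work of Brennan, Herzog and Ulrich [1987], Eisenbud and Schreyer [2003, Section 4] obtained rank 2 for separable curves over infinite fields, and suggested that rank 2 might always be enough. It is.

**Theorem 0.1.** *Let $K$ be any field. Every integral curve $X\subset\mathbf P(W)$ over $K$ has an Ulrich sheaf of rank 2. The Chow form of any effective 1-cycle of degree $d$ is the Pfaffian of an alternating $2d\times2d$ matrix of linear forms in the Plücker coordinates, defined over $K$.*

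This includes characteristic 2, which is excluded from the Pfaffian formulas of Eisenbud and Schreyer.

By a *pointed family* over a ring $A$ we mean a flat projective $A$-scheme $C$ whose fibers are integral Gorenstein curves, together with a section $P$ contained in the smooth locus. Weierstrass cubics are examples. We write $\omega$ for the relative dualizing sheaf.

**Theorem 0.2.** *A pointed family $C$ over a principal ideal domain $A$ has a rank 2 vector bundle $\mathcal E$ with $\wedge^2\mathcal E\cong\omega$ and no cohomology. For any embedding of $C$ in a projective space over $A$, the primitive Chow form is the Pfaffian of an alternating matrix of linear forms with coefficients in $A$.*

Some restriction on the base is necessary.

**Theorem 0.3.** *For every $r$ there is a smooth pointed family over a smooth affine complex variety on which every nonzero vector bundle of rank at most $r$ has nonzero cohomology.*

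In Section 1 we construct the bundles over a field. We use the extensions introduced for this purpose by Eisenbud and Schreyer, who credit a conversation with Harris, but replace their appeal to 1-generic matrices by an elementary lemma. Section 2 turns these bundles into alternating matrices. Section 3 treats principal ideal domains by means of Hecke modifications, a tool that goes back to Narasimhan and Ramanan [1978]. Section 4 derives Theorem 0.3 from the stable cohomology of the moduli space of curves.

## 1 Curves over a field

**Lemma 1.1.** *Let $V$ be a finite dimensional subspace of a commutative $K$-algebra without zerodivisors, and let $T$ be a finite dimensional subspace containing all products $uv$ with $u,v\in V$. There is an $\eta\in T^*$ such that the form $(u,v)\mapsto\eta(uv)$ on $V$ is nondegenerate.*

*Proof.* Suppose first that $K$ has $q$ elements, and put $k=\dim V$. If $0\ne u\in V$, then $uV$ has dimension $k$. The functionals annihilating $uV$ therefore make up a fraction $q^{-k}$ of $T^*$. There are only $q^k-1$ such vectors $u$, so some $\eta$ annihilates none of the spaces $uV$.

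If $K$ is infinite we use the standard maximal rank argument. Choose $\eta$ whose form has the largest possible rank, and let $V_0$ be a complement to its radical. Suppose that the radical contains $u\neq0$. Since $u^2\ne0$, there is a $\xi\in T^*$ with $\xi(u^2)=1$. On $V_0\oplus Ku$ the form of $\eta+\lambda\xi$ has determinant
$$\lambda\det(\eta|_{V_0})+O(\lambda^2).$$
This is nonzero for some $\lambda\in K$, contradicting maximality. ∎

**Proposition 1.2.** *An integral projective Gorenstein curve $C$ over any field has a rank 2 vector bundle $\mathcal E$ with $\wedge^2\mathcal E\cong\omega$ and no cohomology.*

*Proof.* Let $L$ be a line bundle of positive degree, and put $M=\omega\otimes L$ and $V=H^0M$. Then $H^0L^{-1}=0$, and Serre duality gives
$$H^1M=0,\qquad H^1L^{-1}=V^*,\qquad \operatorname{Ext}^1(M,L^{-1})=H^0(M^2)^*.$$
An element $\eta$ of the last group defines an extension
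$$0\to L^{-1}\to\mathcal E\to M\to0$$
with determinant $\omega$. Its connecting map $V\to V^*$ is cup product with $\eta$, which up to sign is the form $\eta(uv)$. The ring $\bigoplus_{j\geq 0}H^0(M^j)$ is a domain, so by Lemma 1.1 we can choose $\eta$ to make this map bijective. ∎

The normalization $C\to X$ of an integral projective curve is finite, and $C$ is regular, hence Gorenstein. The direct image of $\mathcal E$ has rank 2 and no cohomology. This proves the first statement of Theorem 0.1.

**Example 1.3. An elliptic curve with one point.** The only $\mathbf F_2$-point of $y^2+y=x^3+x+1$ is the point at infinity. Thus its only line bundle of degree 0 is trivial, and every line bundle on it has cohomology. So rank 2 is sometimes needed over a finite field.

## 2 Alternating Bézout matrices

In this section $A$ is a field or a principal ideal domain, and $C$ is flat and projective over $A$ with integral Gorenstein fibers of dimension 1. We assume that $C$ is the union of two affine open sets $U_0,U_1$, which is automatic over a field. The cohomology of a coherent sheaf $\mathcal F$ is then computed by
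$$\delta:\mathcal F(U_0)\oplus\mathcal F(U_1)\to\mathcal F(U_0\cap U_1),\qquad (b_0,b_1)\mapsto b_1-b_0 .$$

Let $\mathcal E$ be a rank 2 bundle with $\wedge^2\mathcal E=\omega$ and no cohomology. For $\mathcal E$ the map $\delta$ is bijective, and it remains so after any base change.

Let $C\to\mathbf P(W)$ be a finite morphism such that $\mathcal O_C(1)$ has degree $d$ on the fibers. On each fiber $\mathcal E(-1)$ embeds in $\mathcal E$, so it has no sections, and its Euler characteristic is $-2d$. Hence
$$N=H^1\mathcal E(-1)$$
is free of rank $2d$ and commutes with base change. Duality identifies $H^0\mathcal E(1)$ with $N^*$ through the pairing $\langle a,x\rangle=\operatorname{tr}(a\wedge x)$, where $\operatorname{tr}:H^1\omega\to A$ is the trace.

Given $s,t\in W$ and $a\in\mathcal E(-1)(U_0\cap U_1)$, there are unique cochains $b,c$ with
$$\delta b=sa,\qquad \delta c=ta .$$
Then $\delta(tb-sc)=0$, so $tb-sc$ is a global section of $\mathcal E(1)$. If $a=\delta e$, then $b=se$ and $c=te$, and this section is zero. We get a map
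$$\Psi_{s,t}:N\to N^*,\qquad a\mapsto tb-sc .$$
It is bilinear in $(s,t)$ and vanishes for $s=t$. Its entries are therefore linear forms in the Plücker coordinates of $s\wedge t$.

**Proposition 2.1.** *The map $\Psi_{s,t}$ is alternating. On any geometric fiber it is invertible whenever $s$ and $t$ have no common zero.*

*Proof.* We compute in $H^1\omega$, where sections that extend to $U_0$ or to $U_1$ are zero. Representing $\Psi_{s,t}a$ by $tb_0-sc_0$, we find
$$a\wedge\Psi_{s,t}a=(c_1-c_0)\wedge b_0-(b_1-b_0)\wedge c_0\equiv c_1\wedge b_0-b_1\wedge c_0 .$$
On the other hand,
$$0=sa\wedge ta=(b_1-b_0)\wedge(c_1-c_0)\equiv c_1\wedge b_0-b_1\wedge c_0 .$$
Thus $\langle a,\Psi_{s,t}a\rangle=0$ for all $a$.

If $s,t$ have no common zero, the Koszul complex
$$0\to\mathcal E(-1)\xrightarrow{(s,\,t)}\mathcal E^2\xrightarrow{(t,\,-s)}\mathcal E(1)\to0$$
is exact. By construction its connecting map sends $\Psi_{s,t}a$ to $a$. So $\Psi_{s,t}$ is injective, hence bijective. ∎

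*End of the proof of Theorem 0.1.* Chow forms multiply under addition of cycles, and Pfaffians multiply under direct sums. We may therefore assume that the cycle is an integral curve $X$. Apply the construction above to its normalization, using Proposition 1.2.

By Proposition 2.1, $\operatorname{Pf}\Psi$ is a nonzero form of degree $d$ on the Grassmannian whose zeros lie in the support of the Chow divisor. This support is irreducible over $K$, since it is the image of a Grassmann bundle over $X$. The homogeneous coordinate ring of the Grassmannian is factorial. So, up to scalars, $\operatorname{Pf}\Psi$ and the Chow form are powers of the same irreducible element. They have the same degree, so they agree up to a scalar, which can be absorbed in a basis of $N$. (When $\dim W=2$, both are multiples of the unique Plücker coordinate.) ∎

## 3 Curves over a principal ideal domain

Over $\mathbf Z$ the construction of Section 1 would require a determinant to take the value $\pm1$. To avoid this Diophantine equation we first construct a bundle of Euler characteristic $-1$ without sections. The extensions for which this fails have codimension at least 2, and we can avoid them by the following well-known form of strong approximation.

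**Lemma 3.1.** *Let $A$ be an infinite principal ideal domain with fraction field $K$, and let $Z\subset\mathbf A^m_A$ be closed. Suppose that $Z_K$ has codimension at least 2, and that every closed fiber of $\mathbf A^m_A$ has a rational point outside $Z$. Then some section of $\mathbf A^m_A$ is disjoint from $Z$.*

*Proof.* Choose $x\in A^m$ outside $Z_K$. It meets $Z$ over a finite set $S$ of maximal ideals. The lines joining $x$ to geometric points of $Z_K$ lie in a proper closed subset $Y\subset\mathbf A^m_K$. Congruence classes in $A^m$ modulo a nonzero ideal are Zariski dense. We can therefore choose $y\in A^m$ outside $Y$ whose reduction at each prime of $S$ lies outside $Z$.

The preimage of $Z$ under $\lambda\mapsto x+\lambda(y-x)$ has empty generic fiber, so its ideal in $A[\lambda]$ contains a nonzero $e\in A$. Choose $\lambda\in A$ congruent to 1 at the primes of $S$ and to 0 at the other primes dividing $e$. The resulting section misses $Z$. ∎

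*Proof of Theorem 0.2.* By Sections 1 and 2 we may assume that $A$ is not a field. The fibers of $C$ are integral and have a smooth rational point, so they are geometrically integral. Let $g$ be their arithmetic genus. The section $P$ is a Cartier divisor.

The sheaves $\omega(P)$, $\omega(2P)$ and $\omega^2(3P)$ have no $H^1$ on any fiber. Thus
$$V'=H^0\omega(P),\qquad V=H^0\omega(2P),\qquad T=H^0\omega^2(3P)$$
are free and commute with base change. The ranks of $V'$ and $V$ are $g$ and $g+1$. Each $\eta\in T^*$ defines an extension
$$0\to\mathcal O(-2P)\to\mathcal E'\to\omega(P)\to0,$$
whose connecting map $V'\to V^*$ is, up to sign, given by $\eta(uv)$. In the affine space $T^*$, let $Z$ be the closed set where this map fails to be injective.

Every fiber has a rational point outside $Z$. Indeed, on that fiber Lemma 1.1 gives a functional on $H^0\omega^2(4P)$ whose form on $V$ is nondegenerate, and we may restrict it to $T$.

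On the geometric generic fiber, for each $0\neq u\in V'$ the equation $\eta(uV)=0$ imposes $g+1$ independent conditions. The lines in $V'$ form a variety of dimension $g-1$, so $Z_K$ has codimension at least 2. (If $g=0$, then $Z$ is empty.)

By Lemma 3.1 we can choose $\eta$ so that $\mathcal E'$ has no sections on any fiber. Then $H^0\mathcal E'=0$ and $H^1\mathcal E'\cong A$. Since $\wedge^2\mathcal E'=\omega(-P)$, we have $\mathcal E'(P)\cong\mathcal E'^*\otimes\omega$. By duality on the fibers, $H^1\mathcal E'(P)=0$. It follows that the connecting map
$$\partial:H^0\big(\mathcal E'(P)|_P\big)\cong A^2\longrightarrow H^1\mathcal E'\cong A$$
is surjective.

Choose $v$ with $\partial v=1$, so that $Av$ is a direct summand of $A^2$. Let $\mathcal E\subset\mathcal E'(P)$ be the preimage of $Av$. It is the kernel of a surjection $\mathcal E'(P)\to\mathcal O_P$, so it is locally free, and
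$$\wedge^2\mathcal E\cong\wedge^2\big(\mathcal E'(P)\big)(-P)\cong\omega .$$
The connecting map of $0\to\mathcal E'\to\mathcal E\to\mathcal O_P\to0$ is $\partial|_{Av}$, which is bijective. Hence $\mathcal E$ has no cohomology.

To apply Section 2 we need a cover by two affine sets. The divisor $P$ is ample, so $U_0=C\setminus P$ is affine. For large $k$ some section of $\mathcal O(kP)$ generates $\mathcal O(kP)|_P\cong A$. Its nonvanishing locus is an affine set $U_1$ containing $P$.

We obtain an alternating matrix $\Psi$ over $A$. As in Section 2, its Pfaffian is a Chow form of the generic fiber. By Proposition 2.1 this Pfaffian is nonzero modulo every prime of $A$, so it is primitive. ∎

**Example 3.2. A cubic without integral points.** On a Weierstrass cubic over $\mathbf Z$, a line bundle of degree 0 has the form $\mathcal O(Q-P)$, where $P$ is the section at infinity and $Q$ is a section of the smooth locus. If it has no cohomology, then $Q$ is disjoint from $P$. The equation $y^2=x^3+7$ is classically known to have no integer solutions. So on this cubic the rank in Theorem 0.2 cannot be lowered.

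## 4 Bases of higher dimension

Let $\mathcal M$ be the moduli space of smooth complex curves of genus $g$ without automorphisms, and let $B_0\to\mathcal M$ be the universal curve. The projection $\pi:B_0\times_{\mathcal M}B_0\to B_0$ is a smooth family with the diagonal as section. Write
$$z=c_1(\omega_\pi),\qquad \kappa_j=\pi_*z^{j+1}.$$
Let $\Delta$ be the class of the diagonal and $\psi$ the restriction of $z$ to it.

We use the theorems of Madsen and Weiss [2007] and Looijenga [1996] in the following form. In any fixed range of degrees, for $g$ sufficiently large:

a) the ring $R=H^*(B_0,\mathbf Q)$ is the polynomial ring on $\psi,\kappa_1,\kappa_2,\dots$;

b) the rational cohomology of $B_0\times_{\mathcal M}B_0$ is generated over $R$ by $z$ and $\Delta$.

Leaving out the curves with automorphisms does not affect these statements, since they have codimension $g-2$.

By Jouanolou [1973] there is a smooth affine variety $B$ that is an affine space bundle over $B_0$. Pulling back gives a pointed family $\pi:C\to B$ with the same cohomology rings.

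*Proof of Theorem 0.3.* It suffices to exclude each fixed rank $r\geq1$ for all large $g$. Let $a_1,\dots,a_r$ be the elementary symmetric functions of variables $x_1,\dots,x_r$, and define $f_j\in\mathbf Q[a_1,\dots,a_r]$ by
$$\sum_jf_j\,z^j=\frac{z}{e^z-1}\sum_{i=1}^re^{x_iz}.$$

The $f_j$ with $j\ge r+2$ have no common complex zero. At such a zero there would be a polynomial $p$ with
$$z\sum_ie^{x_iz}=p(z)(e^z-1).$$
Distinct exponentials are linearly independent over $\mathbf C[z]$, so every $x_i$ would be 0 or 1. If these values occur $m_0$ and $m_1$ times, then $p=m_1z=-m_0z$. This is impossible, because $m_0+m_1=r>0$.

By the Hilbert basis theorem there is thus an $n$, depending only on $r$, such that $f_{r+2},\dots,f_n$ have no common zero. Take $g$ so large that a) and b) hold in degrees up to $2n$.

Suppose that $\mathcal E$ is a bundle of rank $r$ on $C$ with no cohomology. Since $B$ is affine, $\mathbf R\pi_*\mathcal E=0$. Put $J=(\psi,\kappa_1,\dots,\kappa_r)\subset R$. We have $z\Delta=\psi\Delta$ and $\Delta^2=-\psi\Delta$. By a) and b) there are therefore rational numbers $\alpha_1,\dots,\alpha_r,\beta$ such that, modulo the ideal generated by $J$,
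$$c_1\mathcal E\equiv\alpha_1z+\beta\Delta,\qquad c_i\mathcal E\equiv\alpha_iz^i\quad(2\le i\le r).$$

It follows that, for $j\ge2$, the part of $\operatorname{ch}(\mathcal E)\,z/(e^z-1)$ of degree $2j$ is congruent to $f_j(\alpha)z^j$. Since $\pi_*$ is $R$-linear, the Grothendieck–Riemann–Roch theorem gives
$$f_j(\alpha)\,\kappa_{j-1}\in J.$$
For $r+2\le j\le n$ we have $\kappa_{j-1}\notin J$ by a). Hence $f_j(\alpha)=0$ for all these $j$, contrary to the choice of $n$. ∎
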